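\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cu}{\epsilon}
\newcommand{\cm}{\Delta}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\Gc}{\Gamma^{\infty}_{c}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Prim}{\mathscr{P}}
\newcommand{\Univ}{\mathscr{U}}
\newcommand{\Bsp}{\mathcal{B}_{\mathit{sp}}}
\newcommand{\Gsp}{\mathcal{G}_{\mathit{sp}}}

\title[The Cartier-Gabriel-Kostant theorem for Hopf algebroids]
      {A short proof of the Cartier-Gabriel-Kostant theorem
       for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

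\begin{document}

\begin{abstract}
We prove the Kali\v{s}nik-Mr\v{c}un structure theorem for Hopf
algebroids by a short computation with germs, which also removes its
freeness and finite rank assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A cocommutative Hopf algebra over an algebraically closed field of
characteristic zero can be rebuilt from its group $\Gamma$ of
grouplike elements and its Lie algebra $\fg$ of primitive elements:
by the Cartier-Gabriel-Kostant theorem, it is the twisted tensor
product $\Gamma\ltimes U(\fg)$ \cite{Car07}. Kali\v{s}nik and
Mr\v{c}un \cite{KM} carried this decomposition over to Hopf
algebroids on a manifold $M$. Our purpose is to give a simpler proof
of their result.

The two factors were first treated separately. Mr\v{c}un
\cite{Mrc02,Mrc07} attached an \'{e}tale Lie groupoid $\Gsp(A)$ to
every Hopf $\Cc(M)$-algebroid $A$, and Moerdijk and Mr\v{c}un
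\cite{MoMrc10} proved a Cartier-Milnor-Moore theorem for enveloping
algebras of Lie algebroids. In \cite[Theorem 4.9]{KM} the algebroid
$A$ is recovered from $\Gsp(A)$ and the module $\Prim(A)$ of
primitive elements. The proof given there is the only one we know of.
Much of it is spent on conjugation by an arrow of $\Gsp(A)$, which is
imitated by operators $b\mapsto abS(a')$ built from nested cut-off
functions. These operators are not multiplicative, so their invariant
subspaces and their local behaviour require separate arguments. The
enveloping algebra of $\Prim(A)$ is then embedded in $A$ by means of
local freeness and the Poincar\'{e}-Birkhoff-Witt theorem.

In this paper we place the arrows of $\Gsp(A)$ and the germs of
primitive elements in a single linear category, in which conjugation
is simply $d\mapsto gdg^{-1}$. We replace the
Poincar\'{e}-Birkhoff-Witt theorem by an explicit inverse map. The
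isomorphism
\[
A\cong\Gsp(A)\ltimes\Univ(\Prim(A))
\]
of Theorem \ref{theo_main} is then obtained by reading off the
coefficients of germs along the arrows. No freeness or finiteness is
needed, and no result of \cite{KM} is assumed. Both tools are known
in other settings. The category is an instance of the idealizer
construction of ring theory, of which the isotropy modules of Exel
and Pitts \cite{ExPi} are a two-sided version. The inverse map comes
from the weight decomposition of Patras \cite{Pat93}; see also
\cite{Car07}.

\section{Preliminaries}

We collect here the notions needed to state the theorem. Throughout,
$M$ is a smooth Hausdorff manifold and $R=\Cc(M)$. Lie groupoids over
$M$ \cite{MoMrc03} may be non-Hausdorff, and $G(x,y)$ is the set of
arrows $g$ with source $s(g)=x$ and target $t(g)=y$. If $G$ is
\'{e}tale, an open set $V\subset G$ on which $s$ and $t$ are
injective is called a {\em bisection}, and we put
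$\tau_{V}=t\circ(s|_{V})^{-1}$.

Modules over $R$ are locally unital left modules, unless stated
otherwise. For a module $E$ and an open set $W\subset M$ we write
$E|_{W}=\Cc(W)E$. Let $N_{x}\subset R$ consist of the functions
vanishing near $x$. The {\em germ} $e_{x}$ of $e\in E$ is its class
in $E_{x}=E/N_{x}E$. Thus $R_{x}$ is the algebra of germs of smooth
functions, with unit $1_{x}$, and $e_{x}=0$ precisely when $fe=0$ for
some $f\in R$ with $f_{x}=1_{x}$. Taking germs is exact and commutes
with direct sums and tensor products. By a partition of unity, an
element is determined by its germs, so injectivity and surjectivity
of $R$-linear maps can be tested on germs.

A {\em Hopf $R$-algebroid} is a real algebra $A\supset R$ with
two-sided local units in $R$, together with a left $R$-coalgebra
structure $(\cm,\cu)$ and an involutive algebra anti-automorphism
$S$. On $R$, the maps $\cu$ and $S$ are the identity and $\cm$ is the
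canonical map $R\cong R\ten_{R}R\to A\ten_{R}A$. The two right
actions of $R$ on $A\ten_{R}A$ are required to agree on $\cm(A)$, and
\[
\cm(ab)=\cm(a)\cm(b)\;,\qquad
\cu(ab)=\cu(a\cu(b))\;,\qquad
\sum S(a_{(1)})a_{(2)}=\cu(S(a))\;,
\]
where $\cm(a)=\sum a_{(1)}\ten a_{(2)}$.

An element $X\in A$ is {\em primitive} if
$\cm(X)=X\ten\eta+\eta\ten X$ for one, and hence for every, local
unit $\eta\in R$ of $X$. Applying $\cu\ten\cu$ gives $\cu(X)=0$. The
primitive elements form an $R$-submodule $\Prim(A)$, which is closed
under commutators because $\cm$ is multiplicative. The subalgebra
generated by $R$ and $\Prim(A)$ is denoted by $\D(A)$.

Let $G^{S}_{w}(A)$ be the set of those $a\in A$ for which some
$a'\in A$ satisfies $\cm(a)=a\ten a'$ and
$\cm(S(a))=S(a')\ten S(a)$. Such an $a$ is {\em normalized} on an
open set $W\subset M$ if $\cu(a)|_{W}=1$. In that case the counit
identity $a=\cu(a)a'$ shows that
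\begin{equation}\label{eq_companion}
a'_{y}=a_{y}\qquad(y\in W)\;.
\end{equation}
The germs $a_{y}$, $y\in W$, are called {\em arrows}. We write
$a_{W}=\{a_{y}\,|\,y\in W\}$, and $G^{S}(A_{y})$ for the set of all
arrows in $A_{y}$. The {\em spectral \'{e}tale Lie groupoid}
$\Gsp(A)=\coprod_{y}G^{S}(A_{y})$ is constructed for every $A$ in
\cite{Mrc02,Mrc07}. Its structure is as follows.
\begin{enumerate}
\item [(G1)] The target of $a_{y}$ is $y$. The sets $a_{W}$ are
bisections and form a basis of the topology.
\item [(G2)] If $a$ is normalized on $W$ and $\tau=\tau_{a_{W}}$,
then $fa=a(f\circ\tau)$ for all $f\in\Cc(W)$, and
$S(a)\in G^{S}_{w}(A)$ is normalized on $s(a_{W})$.
\item [(G3)] The unit at $x$ is $1_{x}$. An arrow $a_{y}$ with source
$x$ has inverse $S(a)_{x}$, and its product with an arrow $b_{x}$ is
$(ab)_{y}$.
\end{enumerate}

\section{Convolution Hopf algebroids}

\subsection{The twisted tensor product}

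We write the construction of \cite[Section 3]{KM} in terms of germs,
so that it applies to any Lie algebra $L$ over $R$. The enveloping
algebra $\Univ(L)$ is the quotient of
$R\oplus L\oplus(L\ten_{R}L)\oplus\cdots$ by the relations
$X\ten Y-Y\ten X=[X,Y]$. It has the usual structure maps, for which
each $X\in L$ is primitive and $S(X)=-X$. Its algebra of germs
$\Univ(L)_{x}$ is the enveloping algebra $U_{R_{x}}(L_{x})$.

Let $G$ be an \'{e}tale Lie groupoid over $M$. An arrow $g\in G(x,y)$
defines an isomorphism $R_{x}\to R_{y}$ by
$g\cdot\varphi=\varphi\circ\tau_{V}^{-1}$, where $V$ is a bisection
through $g$. An {\em action} of $G$ on $L$ assigns to $g$,
functorially, a Lie algebra isomorphism $L_{x}\to L_{y}$ which is
semilinear over this map. We require continuity: for all $g\in G$ and
$X\in L$ there is $Y\in L$ with $h\cdot X_{s(h)}=Y_{t(h)}$ for all
$h$ near $g$. An action extends to algebra isomorphisms
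$\Univ(L)_{x}\to\Univ(L)_{y}$.

Consider the functions $\xi$ on $G$ with values
$\xi(g)\in\Univ(L)_{t(g)}$. For a bisection $V$ and
$u\in\Univ(L)|_{t(V)}$, let $u\circ t|_{V}$ be the function equal to
$u_{t(g)}$ at $g\in V$ and to zero off $V$. The span of these
functions is the {\em twisted tensor product}
\[
G\ltimes\Univ(L)\;.
\]
This is the notion of compact support of \cite{CraMo00}. The
bisection of units gives an embedding of $R$, and the operations are
\begin{gather}
(\xi\zeta)(k)=\sum_{k=gh}\xi(g)\,(g\cdot\zeta(h))\;,
   \label{eq_product}\\
\cm(u\circ t|_{V})=\sum(u_{(1)}\circ t|_{V})\ten(u_{(2)}\circ t|_{V})\;,
   \qquad\cu(u\circ t|_{V})=\cu(u)\;,\label{eq_coproduct}\\
S(\xi)(g)=g\cdot S(\xi(g^{-1}))\;.\label{eq_antipode}
\end{gather}
Here $u_{(1)}$ and $u_{(2)}$ are taken in $\Univ(L)|_{t(V)}$, which
is possible since $u=f^{2}u$ for some $f\in\Cc(t(V))$. We do not need
to know beforehand that these formulas define a Hopf algebroid. In
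the case of interest they will turn out to describe the operations of
$A$.

\subsection{Bundles of Lie algebras and semidirect products}
\label{subsec_bundles}

Suppose that $L=\Gc(\fb)$ for a vector bundle $\fb$. The bracket is
$R$-bilinear, so $\fb$ is a bundle of Lie algebras. By semilinearity,
an action of $G$ on $L$ descends to the fibers of $\fb$. Continuity,
applied to a local frame, shows that the action on $\fb$ is smooth
and induces the given one on germs. The algebra $\Univ(L)$ is the
compactly supported part of the enveloping algebra $\Univ(\fb)$, and
(\ref{eq_product})--(\ref{eq_antipode}) are the formulas which define
$G\ltimes\Univ(\fb)$ in \cite{KM}. Thus
\[
G\ltimes\Univ(L)=G\ltimes\Univ(\fb)\;.
\]

As in \cite{KM}, two integration theorems give this a geometric
meaning. Every bundle of Lie algebras $\fb$ is the Lie algebroid of a
possibly non-Hausdorff bundle $B$ of simply connected Lie groups
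\cite{DoLaz66}. A morphism between the Lie algebroids of two Lie
groupoids integrates uniquely if the first groupoid has simply
connected source fibers \cite{MacXu00,MoMrc03}. Each bisection $V$
therefore gives an isomorphism $B|_{s(V)}\to B|_{t(V)}$, and by
uniqueness these form an action of $G$ on $B$. The Hopf algebroid
associated to the semidirect product $G\ltimes B$ is, by definition,
$G\ltimes\Univ(\fb)$.

In \cite{KM}, a module $E$ is called locally free if all the $E_{x}$
are free, and the existence of a bundle with $\Gc(\fb)=\Prim(A)$ is
inferred from local freeness and constant finite rank. The next
example, which is not used in the proof, shows that the existence of
this bundle has to be read as a part of the hypothesis. Theorem
\ref{theo_main} applies whether or not the bundle exists.

\begin{ex}\rm
Take $M=\RR$, the smooth function $q(x)=e^{-1/x^{2}}\sin(\pi/x)$ and
the ideal $L=qR+N_{0}$, with zero bracket. The modules
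$L_{0}=q_{0}R_{0}$ and $L_{x}=R_{x}$, $x\neq 0$, are free of rank
one. The function $q$ generates $L_{0}$ but none of the $L_{1/n}$, so
$L$ is not the module of compactly supported sections of a line
bundle. For $A=\Univ(L)$, each $A_{x}$ is a polynomial algebra over
$R_{x}$ on one primitive generator. Hence $\Prim(A)=L$ and
$G^{S}(A_{x})=\{1_{x}\}$, and $A$ meets the stated hypotheses of
\cite[Theorem 4.9]{KM}.
\end{ex}

\section{The structure of Hopf algebroids}

In this section $A$ is a Hopf $R$-algebroid with
$S(\Prim(A))\subset\Prim(A)$. We abbreviate $G=\Gsp(A)$,
$\Prim=\Prim(A)$ and $\D=\D(A)$.

\subsection{Primitive elements and the algebra $\D(A)$}

Part (i) of our first proposition, with its proof, is condensed from
\cite[Propositions 4.1--4.3]{KM}.

\begin{prop}\label{prop_primitive}
{\rm (i)} We have $S(X)=-X$ and $Xf=fX$ for $X\in\Prim$ and $f\in R$.
In particular, $\Prim$ is a Lie algebra over $R$, and $R$ is central
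in $\D$.

{\rm (ii)} If $\alpha\in A_{x}$ satisfies
$\cm(\alpha)=\alpha\ten 1_{x}+1_{x}\ten\alpha$, then
$\alpha\in\Prim_{x}$.
\end{prop}
\begin{proof}
(i) The antipode axiom gives $S(X)+X=\cu(S(X))$, which is zero since
$S(X)$ is primitive. As $fX$ is primitive too,
$Xf=-S(X)S(f)=-S(fX)=fX$.

(ii) Write $\alpha=a_{x}$ and let $\eta$ be a local unit of $a$. The
tensor $\cm(a)-a\ten\eta-\eta\ten a$ has zero germ at $x$, so it is
annihilated by some $f\in R$ with $f_{x}=1_{x}$. Then $fa$ is
primitive and has germ $\alpha$.
\end{proof}

By (i) there is a surjective homomorphism of algebras
$\nu\colon\Univ(\Prim)\to\D$. The counit is multiplicative on $\D$,
since $\cu(uv)=\cu(u\cu(v))=\cu(u)\cu(v)$. Hence $\nu$ is compatible
with $\cm$, $\cu$ and $S$, as one sees on the generators. The next
statement is a form of the Cartier-Milnor-Moore theorem, which we
prove by the weight decomposition of \cite{Pat93}.

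\begin{prop}\label{prop_enveloping}
If $\D_{x}$ is a direct summand of the $R_{x}$-module $A_{x}$ for
every $x\in M$, then $\nu\colon\Univ(\Prim)\to\D$ is an isomorphism.
\end{prop}
\begin{proof}
Fix $x$, put $K=R_{x}$, $L=\Prim_{x}$ and $H=\D_{x}$, and take spans
and tensor products over $K$. It suffices to find a left inverse of
$\nu_{x}\colon U_{K}(L)\to H$. Since $H$ is a direct summand,
$H\ten H$ embeds in $A_{x}\ten A_{x}$. The comultiplication therefore
restricts to a homomorphism of algebras $\cm\colon H\to H\ten H$.

The algebra $U_{K}(L)$ is spanned by the powers $X^{n}$, with
$X\in L$ and $n\geq 0$. This follows by induction on the length of a
product, because modulo shorter products the factors commute and we
have the polarization identity
\[
n!\,X_{1}\cdots X_{n}\equiv
\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}
\Big(\sum_{i\in I}X_{i}\Big)^{n}\;.
\]
Thus $H=\sum_{n}H_{n}$, where $H_{n}$ is the span in $H$ of the
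$n$-th powers of elements of $L$; in particular $H_{0}=K$ and
$H_{1}=L$. As $\cm(X^{n})=\sum_{j}\binom{n}{j}X^{j}\ten X^{n-j}$,
comultiplication followed by multiplication acts on $H_{n}$ as the
real scalar $2^{n}$. These eigenvalues are distinct, so
$H=\bigoplus_{n}H_{n}$. Let $\pi\colon H\to H_{1}=L$ be the
projection.

For $n\geq 1$ let $\cm_{n}\colon H\to H^{\ten n}$ be the iterated
comultiplication. In the multinomial expansion of $\cm_{n}(X^{n})$,
the map $\pi^{\ten n}$ kills every term except $n!\,X^{\ten n}$.
Hence the composition
\[
H_{n}\xrightarrow{\ \frac{1}{n!}\pi^{\ten n}\circ\cm_{n}\ }
L^{\ten n}\longrightarrow U_{K}(L)
\]
sends $X^{n}\in H$ to $X^{n}\in U_{K}(L)$. Together with the unit
$H_{0}=K\to U_{K}(L)$, these maps form a left inverse of $\nu_{x}$.
\end{proof}

\subsection{Multiplication of germs}

In general the germ $(ab)_{y}$ is not determined by $a_{y}$ and
$b_{y}$. However, $N_{y}A$ is a right ideal, so $A_{y}$ is a right
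$A$-module, with $a_{y}b=(ab)_{y}$. Put
\[
A(x,y)=\{\alpha\in A_{y}\,|\,\alpha N_{x}=0\}\;.
\]
For $\alpha\in A(x,y)$ the element $\alpha b$ depends only on
$b_{x}$. We thus have a product
\begin{equation}\label{eq_germs}
A(x,y)\times A_{x}\to A_{y}\;,\qquad a_{y}\,b_{x}=(ab)_{y}\;.
\end{equation}
It commutes with the right action of $A$, so it maps
$A(x,y)\times A(w,x)$ to $A(w,y)$, and it is associative because $A$
is. The spaces $A(x,y)$ are therefore the morphism spaces of a linear
category with objects $M$ and identities $1_{x}$. Since $R$ is
central in $\D$, we have $\D_{x}\subset A(x,x)$. In particular,
$A_{x}$ is a left $\D_{x}$-module.

\begin{prop}\label{prop_action}
The groupoid $G$ is a subcategory of this category, and conjugation
defines an action of $G$ on $\Prim$. Moreover,
$g\varphi g^{-1}=g\cdot\varphi$ for $g\in G(x,y)$ and
$\varphi\in R_{x}$.
\end{prop}
\begin{proof}
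Let $g=a_{y}\in G(x,y)$, with $a$ normalized on $W$, and put
$\tau=\tau_{a_{W}}$. Given $r\in N_{x}$, choose $f\in\Cc(W)$ with
$f_{y}=1_{y}$ and with support so small that $(f\circ\tau)r=0$. By
(G2),
\[
gr=(far)_{y}=(a(f\circ\tau)r)_{y}=0\;.
\]
Thus $g\in A(x,y)$, and $G$ is a subcategory by (G3). For any
$f\in\Cc(W)$, (G2) gives $f_{y}\,g=g\,(f\circ\tau)_{x}$, which is the
last assertion.

Put $b=S(a)$ and write $\cm(a)=a\ten a'$, $\cm(b)=b\ten b'$. For
$X\in\Prim$ we have
\[
\cm(aXb)=aXb\ten a'b'+ab\ten a'Xb'\;.
\]
By (\ref{eq_companion}), $a_{y}=a'_{y}=g$ and $b_{x}=b'_{x}=g^{-1}$.
The germ of this equation at $y$ is therefore
\[
\cm(gX_{x}g^{-1})=gX_{x}g^{-1}\ten 1_{y}+1_{y}\ten gX_{x}g^{-1}\;.
\]
By Proposition \ref{prop_primitive} (ii), $gX_{x}g^{-1}=Y_{y}$ for
some $Y\in\Prim$. The elements $aXb$ and $Y$ have the same germ at
$y$, and hence at all nearby points, so
$hX_{s(h)}h^{-1}=(aXb)_{t(h)}=Y_{t(h)}$ for $h\in a_{W}$ near $g$.
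This proves continuity. Conjugation in a category is functorial and
multiplicative, so the maps $\Prim_{x}\to\Prim_{y}$ are semilinear
isomorphisms of Lie algebras and form an action.
\end{proof}

We can now form $G\ltimes\Univ(\Prim)$. When $\Prim$ is the module of
compactly supported sections of a vector bundle $\fb(\Prim(A))$,
Subsection \ref{subsec_bundles} also provides a $G$-bundle $\Bsp(A)$
of simply connected Lie groups, and hence the {\em spectral
semidirect product Lie groupoid} $\Gsp(A)\ltimes\Bsp(A)$. The action
agrees with the one in \cite{KM}, as both are represented by
$X\mapsto aXS(a)$.

\subsection{The Cartier-Gabriel-Kostant theorem}

The following is \cite[Theorem 4.9]{KM}, without the assumptions that
$A$ is locally free and that $\Prim(A)$ is locally free of constant
finite rank.

\begin{theo}\label{theo_main}
Let $A$ be a Hopf $\Cc(M)$-algebroid such that
\begin{enumerate}
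\item [(i)] $S(\Prim(A))\subset\Prim(A)$ and
\item [(ii)] $A_{y}=\bigoplus_{g\in G^{S}(A_{y})}\D(A)_{y}\,g$ for
every $y\in M$.
\end{enumerate}
Then there is a unique isomorphism of Hopf $\Cc(M)$-algebroids
\[
\Theta_{A}\colon\Gsp(A)\ltimes\Univ(\Prim(A))\to A
\]
with $\Theta_{A}(u\circ t|_{a_{W}})=\nu(u)a$ whenever
$a\in G^{S}_{w}(A)$ is normalized on $W$ and
$u\in\Univ(\Prim(A))|_{W}$. If $\Prim(A)=\Gc(\fb(\Prim(A)))$ for a
vector bundle $\fb(\Prim(A))$, then the domain of $\Theta_{A}$ is
$\Gsp(A)\ltimes\Univ(\fb(\Prim(A)))$, the Hopf algebroid associated
to $\Gsp(A)\ltimes\Bsp(A)$.
\end{theo}
\begin{proof}
The summand of (ii) with $g=1_{y}$ is $\D_{y}$, so Proposition
\ref{prop_enveloping} lets us identify $\Univ(\Prim)$ with $\D$. Then
$g\cdot d=gdg^{-1}$ for all $d\in\D_{s(g)}$, because both sides are
multiplicative in $d$ and agree on generators by Proposition
\ref{prop_action}.

We construct the inverse of $\Theta_{A}$. Since $(dg)g^{-1}=d$ for
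$d\in\D_{t(g)}$, condition (ii) gives every $c\in A$ unique
coefficients $\widehat{c}(g)\in\D_{t(g)}$, finitely many of them
nonzero in each fiber of $t$, such that
\[
c_{y}=\sum_{t(g)=y}\widehat{c}(g)\,g\qquad(y\in M)\;.
\]
The map $c\mapsto\widehat{c}$ is $R$-linear, and it is injective
because $c$ is determined by its germs. If $a$ is normalized on $W$
and $u\in\D|_{W}$, then $ua$ has germ $u_{y}a_{y}$ at $y\in W$ and
zero germ elsewhere, so
\[
\widehat{ua}=u\circ t|_{a_{W}}\;.
\]
The elements $ua$ span $A$, since by (ii) their germs span each
$A_{y}$. The functions $u\circ t|_{a_{W}}$ span
$G\ltimes\Univ(\Prim)$, by (G1) and a partition of unity. Hence
$c\mapsto\widehat{c}$ is a bijection $A\to G\ltimes\Univ(\Prim)$,
equal to the identity on $R$. Its inverse $\Theta_{A}$ is the only
linear map with the stated values. It remains to see that the
operations of $A$ correspond to
(\ref{eq_product})--(\ref{eq_antipode}).

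For $b,c\in A$, the product rule (\ref{eq_germs}) gives
\[
(bc)_{y}=\sum_{t(g)=y}\widehat{b}(g)\,g\,c_{s(g)}
=\sum_{t(g)=y}\;\sum_{t(h)=s(g)}
 \widehat{b}(g)\,\big(g\,\widehat{c}(h)\,g^{-1}\big)\,gh\;,
\]
and this is (\ref{eq_product}).

Let $g=a_{y}$ be an arrow and $u\in\D$. We have
$\cm(ua)=\sum u_{(1)}a\ten u_{(2)}a'$ and $\cu(ua)=\cu(u)\cu(a)$. By
(\ref{eq_companion}), the germs of these equations at $y$ are
\[
\cm(u_{y}g)=\sum(u_{(1)})_{y}\,g\ten(u_{(2)})_{y}\,g\;,\qquad
\cu(u_{y}g)=\cu(u)_{y}\;.
\]
Thus the two identities (\ref{eq_coproduct}), transported to $A$,
hold on germs at the points of $t(V)$. At all other points both sides
have zero germ.

Formula (\ref{eq_antipode}) is linear in $\xi$, so we may take
$\xi=\widehat{ua}$, with $a$ normalized on $W$ and $u=uf$ for some
$f\in\Cc(W)$. By (G2) we have $S(ua)=(f\circ\tau_{a_{W}})S(ua)$, so
the germs of $S(ua)$ vanish outside $s(a_{W})$. For $g\in a_{W}$,
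\[
S(ua)_{s(g)}=(S(a)S(u))_{s(g)}=g^{-1}S(u_{t(g)})
=\big(g^{-1}\cdot S(\xi(g))\big)\,g^{-1}\;,
\]
which proves (\ref{eq_antipode}).

Therefore $G\ltimes\Univ(\Prim)$ is a Hopf algebroid and $\Theta_{A}$
is an isomorphism. The last statement is the identification made in
Subsection \ref{subsec_bundles}.
\end{proof}

\end{document}
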